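\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\mZ}{{\mathcal Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\z}{\zeta}
\newcommand{\ket}[1]{{|#1\rangle}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_2}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf On the principal bosonization of $\slh$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
We give a short proof of the three-boson realization of $\slh$ in the
principal gradation, due to Hara, Jimbo, Konno, Odake and Shiraishi.
The nonlinear current is written as a free field placed between two
commuting exponentials. Its commutator then reduces to that of the free
field and the square of a geometric series. The same calculation gives
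the $\mZ$-algebra relation and, in suitable coordinates, applies at
every level.
\end{abstract}

\section{Introduction}

The level one representation of $\slh$ found by Lepowsky and Wilson
\cite{LW} is built on the principal Heisenberg subalgebra, and so is
their $\mZ$-algebra \cite{z-alg}. Wakimoto's free field construction
\cite{Wak} allows any level, but belongs to the homogeneous gradation.
A principal counterpart for all levels $k\neq0,-2$ is the main result of
Hara, Jimbo, Konno, Odake and Shiraishi \cite[Proposition 2.1]{HJKOS}.

Their derivation starts from the bosonization of the deformed Virasoro
algebra \cite{qVir}. The current is expanded to first order, and its
defining relation to second order, in a limit $(q,t)\to(1,-1)$. This
produces a module over the $\mZ$-algebra, which the theory of
\cite{z-alg} converts into a module over $\slh$. Bakalov and Fleisher
\cite{BF} later reached currents of the same form, with a fixed value of
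the zero mode, by another route. They check six operator product
expansions in a lattice vertex algebra (see also \cite{FS}) and then
apply the theory of twisted modules. One can also use Wick's theorem and
examine the resulting poles at $\z=\pm\xi$. Bougourzi \cite{Bou} did so
before \cite{HJKOS}, with odd bosons only, and obtained the level $-2$.
For general $k$ the operator products are stated, without the
calculation, by Yoshioka \cite{Yo}.

The purpose of this note is to give a complete proof which needs no
deformation, no vertex algebras, and no expansion at poles. We write the
nonlinear current as $E_-aE_+$, where $a$ is a free field and the
exponentials $E_\pm$ commute with each other. In a product of two
currents we move the exponentials to the outside, but we do not normal
order the two free fields. Each is merely shifted by a scalar series,
and the commutator can be read off.

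The ingredients are familiar. Exponentials of an isotropic boson occur
in \cite{FMS} and in the realizations just mentioned. The shape
$E_-aE_+$ imitates the factorization of \cite{z-alg}, although here the
middle factor does not commute with the outer ones. The rules for the
delta function are the standard ones of \cite{FLM}. Our contribution is
the arrangement of the proof, which occupies Section 2.2. The
degeneration of the deformed Virasoro algebra is of independent
interest, and is neither used nor reproved here.

\section{The three-boson realization of $\slh$}

\subsection{Principal currents and Fock spaces}

We follow the normalizations of \cite{HJKOS}. Let $e,f,h$ be the usual
basis of $\mathfrak{sl}_2$, with $(e,f)=1$ and $(h,h)=2$. The algebra
$\slh$ has a basis consisting of a central element $c$, the derivation
$\rho=t\frac{d}{dt}$, and
\[
\beta_n=(e+f)\otimes t^n\quad(n\text{ odd}),\qquad
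x_n=\begin{cases}h\otimes t^n&(n\text{ even}),\\
(f-e)\otimes t^n&(n\text{ odd}),\end{cases}
\]
with $[X\otimes t^m,Y\otimes t^n]=[X,Y]\otimes t^{m+n}
+\frac12(X,Y)\,mc\,\delta_{m+n,0}$. Throughout we write
\[
u=\xi/\z,\qquad D=D_\z=\z\frac{d}{d\z},\qquad
\delta(u)=\sum_{n\in\Z}u^n,\qquad (D\delta)(u)=\sum_{n\in\Z}nu^n .
\]
With $\beta(\z)=\sum\beta_n\z^{-n}$ and $x(\z)=\sum x_n\z^{-n}$, the
brackets among the $\beta_n,x_n$ are
\begin{gather}
[\beta_m,\beta_n]=mc\,\delta_{m+n,0},\qquad
[\beta_m,x(\xi)]=2\xi^m x(\xi),\label{bx}\\
[x(\z),x(\xi)]=-2\delta(-u)\beta(\xi)+c\,(D\delta)(-u).\label{xx}
\end{gather}

Take three mutually commuting families of oscillators, $\phi_{0,n}$ and
$\phi_{2,n}$ for odd $n$ and $\phi_{1,n}$ for even $n$, whose only
nonzero brackets are
\[
[\phi_{0,n},\phi_{0,-n}]=4kn,\quad
[\phi_{1,n},\phi_{1,-n}]=4(k+2)n,\quad
[\phi_{2,n},\phi_{2,-n}]=-4kn .
\]
The corresponding fields are
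\[
\phi_i(\z)=-\sum_{n:\,\mathrm{odd}}\frac{\phi_{i,n}}{n}\z^{-n}
\quad(i=0,2),\qquad
D\phi_1(\z)=\sum_{n:\,\mathrm{even}}\phi_{1,n}\z^{-n}.
\]
The Fock space $\F_{j,k}$ is freely generated by the $\phi_{i,n}$ with
$n<0$ from a vector $\ket{j,k}$ such that
\[
\phi_{i,n}\ket{j,k}=0\quad(n>0),\qquad \phi_{1,0}\ket{j,k}=2j\ket{j,k}.
\]
It is graded by the operator $d$ with $[d,\phi_{i,n}]=-n\phi_{i,n}$ and
$d\ket{j,k}=\frac{2j^2+k}{4(k+2)}\ket{j,k}$. Normal ordering, denoted by
colons, puts the modes with $n<0$ on the left.

The statement to be proved is the following.

\begin{prop}[\cite{HJKOS}]\label{main}
For $j,k\in\C$ with $k\ne0,-2$, the formulas
\begin{gather*}
\beta(\z)=\tfrac12D\phi_0(\z),\qquad
x(\z)=\tfrac12:\!\bigl(D\phi_1(\z)+D\phi_2(\z)\bigr)
e^{(\phi_0(\z)+\phi_2(\z))/k}\!:\,,\\
c=k,\qquad\rho=-d
\end{gather*}
define a representation of $\slh$ on $\F_{j,k}$.
\end{prop}

\subsection{Proof of the commutation relations}

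Introduce the fields
\[
a(\z)=\frac{D\phi_1(\z)+D\phi_2(\z)}{2}=\sum_{n\in\Z}a_n\z^{-n},\qquad
\chi(\z)=\frac{\phi_0(\z)+\phi_2(\z)}{k}
=-\sum_{n:\,\mathrm{odd}}\frac{\chi_n}{n}\z^{-n}.
\]
The definitions give
\begin{gather}
[\chi_m,\chi_n]=0,\qquad [a_m,\chi_n]=-2m\,\delta_{m+n,0},
\label{achi}\\
[a(\z),a(\xi)]=k\,(D\delta)(-u)+2\sum_{n:\,\mathrm{even}}nu^n,
\label{aa}\\
2\beta(\xi)=k\,D\chi(\xi)-a(\xi)+a(-\xi).\label{beta}
\end{gather}
Let
\[
E_\pm(\z)=\exp\Bigl(-\sum_{n:\,\mathrm{odd},\ \pm n>0}
\frac{\chi_n}{n}\z^{-n}\Bigr).
\]
All these exponentials commute with one another, and
$E_\pm(-\z)=E_\pm(\z)^{-1}$. Since $a_n$ commutes with $E_-$ for
$n\le0$ and with $E_+$ for $n\geq0$, the normal ordered product defining
$x(\z)$ equals
\begin{equation}
x(\z)=E_-(\z)\,a(\z)\,E_+(\z).\label{fact}
\end{equation}

The relations \eqref{bx} follow at once from
$[\beta_m,\beta_n]=km\,\delta_{m+n,0}$, $[\beta_m,a(\xi)]=0$ and
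$[\beta_m,\chi(\xi)]=2\xi^m$. The relations with $\rho$ hold because
$\beta_n$ and $x_n$ lower the degree by $n$. It remains to prove
\eqref{xx}.

Put $g(u)=2(u+u^3+u^5+\cdots)$. By \eqref{achi} we have
$[a(\z),\log E_-(\xi)]=-g(u)$ and $[\log E_+(\z),a(\xi)]=g(u)$, so that
\begin{equation}
\begin{aligned}
a(\z)E_-(\xi)&=E_-(\xi)\bigl(a(\z)-g(u)\bigr),\\
E_+(\z)a(\xi)&=\bigl(a(\xi)+g(u)\bigr)E_+(\z).
\end{aligned}\label{shift}
\end{equation}
Set $L=E_-(\z)E_-(\xi)$ and $R=E_+(\z)E_+(\xi)$. Computing on
$\F_{j,k}((\z))((\xi))$, where each factor acts, we obtain
\begin{equation}
x(\z)x(\xi)=L\,C(\z,\xi)\,R,\qquad
C(\z,\xi)=\bigl(a(\z)-g(u)\bigr)\bigl(a(\xi)+g(u)\bigr).\label{prod}
\end{equation}
For $v\in\F_{j,k}$ and $v^*$ in the graded dual, both $Rv$ and $v^*L$
are Laurent polynomials in $\z,\xi$. Hence any formal series of
operators may be placed between $L$ and $R$, and we read such products
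through their matrix elements.

The factors $L,R$ are symmetric in $\z,\xi$, so only $C$ has to be
antisymmetrized. An even number $n>0$ is an ordered sum of two positive
odd numbers in $n/2$ ways. Therefore
\[
g(u)^2-g(u^{-1})^2=2\sum_{n:\,\mathrm{even}}nu^n,
\]
which is the last term of \eqref{aa}. Using also
$g(u)+g(u^{-1})=\delta(u)-\delta(-u)$ and
$\delta(\pm u)a(\z)=\delta(\pm u)a(\pm\xi)$, we find
\begin{align}
C(\z,\xi)-C(\xi,\z)
&=[a(\z),a(\xi)]-g(u)^2+g(u^{-1})^2\notag\\
&\qquad+\bigl(g(u)+g(u^{-1})\bigr)\bigl(a(\z)-a(\xi)\bigr)\notag\\
&=k\,(D\delta)(-u)+\delta(-u)\bigl(a(\xi)-a(-\xi)\bigr).\label{mid}
\end{align}

We now restore $L$ and $R$. For a Laurent polynomial $F(\z,\xi)$ one has
\[
\delta(-u)F=\delta(-u)F|_{\z=-\xi},\qquad
(D\delta)(-u)F=(D\delta)(-u)F|_{\z=-\xi}+\delta(-u)(D_\z F)|_{\z=-\xi},
\]
as one sees for $F=\z^m$ by shifting the summation index. At $\z=-\xi$
we have $L=R=1$ and $D_\z(LR)=(D\chi)(-\xi)=-D\chi(\xi)$. Thus
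\eqref{prod} and \eqref{mid} give
\begin{equation}
[x(\z),x(\xi)]=k\,(D\delta)(-u)
+\delta(-u)\bigl(a(\xi)-a(-\xi)-k\,D\chi(\xi)\bigr).\label{last}
\end{equation}
By \eqref{beta} this is \eqref{xx}, and Proposition \ref{main} is
proved.\qed

\noindent{\it Remark.}\quad
The calculation shows where the shift $k+2$ comes from. If $k+2$ is
replaced by $\ell$ in the bracket of $\phi_1$, then \eqref{last} acquires
the term $(\ell-k-2)\sum_{n:\,\mathrm{even}}nu^n\,LR$. The vacuum
expectation value of $LR$ is $1$, so $\ell=k+2$ is necessary. Omitting
$\phi_1$ altogether forces $k=-2$, in agreement with \cite{Bou}.

\section{Consequences}

\subsection{Highest weight and character}

We recover the properties of $\F_{j,k}$ recorded in \cite{HJKOS}. The
modes $\beta_n,x_n$ with $n>0$ kill $\ket{j,k}$ for reasons of degree,
and \eqref{fact} gives $x_0\ket{j,k}=j\ket{j,k}$. The simple coroots are
$h_0=\frac c2-x_0$ and $h_1=\frac c2+x_0$. In terms of the fundamental
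weights, $\ket{j,k}$ is therefore a highest weight vector of weight
\[
\lambda=\Bigl(\frac k2-j\Bigr)\Lambda_0+\Bigl(\frac k2+j\Bigr)\Lambda_1 .
\]
There are two creation operators in each odd degree and one in each
positive even degree, whence
\[
\mathrm{tr}_{\F_{j,k}}\,q^{-\rho}
=q^{\frac{2j^2+k}{4(k+2)}}\prod_{n\ge1}\frac1{(1-q^n)(1-q^{2n-1})}.
\]
The same count applies to the $\beta_{-n},x_{-n}$. So this is also the
character of the Verma module $M$ whose highest weight vector has the
weight and degree of $\ket{j,k}$. The irreducible quotient of $M$ is a
subquotient of $\F_{j,k}$. Comparing characters, we see that $\F_{j,k}$
is irreducible if and only if $M$ is.

By the theorem of Kac and Kazhdan \cite{KK}, $M$ is reducible exactly
when $2(\lambda+\Lambda_0+\Lambda_1,\alpha)=n(\alpha,\alpha)$ for some
positive root $\alpha$ and some integer $n\ge1$. The imaginary roots give
$k=-2$, which is excluded. The positive real roots are
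$\alpha_i+m(\alpha_0+\alpha_1)$ with $i=0,1$ and $m\ge0$. Hence
$\F_{j,k}$ is irreducible if and only if
\[
\pm j+\bigl(m+\tfrac12\bigr)(k+2)\notin\Z_{>0}
\qquad\text{for both signs and all }m\in\Z_{\ge0}.
\]
This condition holds for generic $j,k$.

\subsection{The $\mZ$-algebra}

The bosonization of the $\mZ$-algebra, which is the intermediate step in
\cite{HJKOS}, comes out of the same calculation.

\begin{prop}[\cite{HJKOS}]
The field $z(\z)=\,:\!a(\z)e^{\phi_2(\z)/k}\!:$ satisfies
\[
\Bigl(\frac{1-u}{1+u}\Bigr)^{2/k}z(\z)z(\xi)
-\Bigl(\frac{1-u^{-1}}{1+u^{-1}}\Bigr)^{2/k}z(\xi)z(\z)
=k\,(D\delta)(-u),
\]
where the prefactors are expanded in powers of $u$ and $u^{-1}$
respectively.
\end{prop}

\noindent{\it Proof.}\quad
Form $E_\pm,L,R$ with $\phi_2/k$ in place of $\chi$, so that
$z=E_-aE_+$. The relations \eqref{shift} are unchanged, since $\phi_0$
commutes with $a$. The exponentials now satisfy
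\[
E_+(\z)E_-(\xi)=\Bigl(\frac{1+u}{1-u}\Bigr)^{2/k}E_-(\xi)E_+(\z),
\]
because their logarithms have the commutator
$\frac4k\sum_{n>0,\,\mathrm{odd}}u^n/n$. The prefactors cancel this
scalar and its counterpart with $\z,\xi$ exchanged. So the left hand side
of the assertion is $L\bigl(C(\z,\xi)-C(\xi,\z)\bigr)R$. As before, this
equals the right hand side of \eqref{last}, now with $D\phi_2$ in place
of $k\,D\chi$. Since $a(\xi)-a(-\xi)=D\phi_2(\xi)$, the term with
$\delta(-u)$ vanishes.\qed

\subsection{The levels $0$ and $-2$}

The relations \eqref{achi}--\eqref{beta} are polynomial in $k$. The
restriction on the level therefore disappears if $a$ and $\chi$ are
taken as the basic fields, as is done in a different notation in
\cite{BF}. Let
\[
P=\C[y_1,y_2,y_3,\dots;\,s_1,s_3,s_5,\dots],\qquad
\deg y_n=\deg s_n=n .
\]
Put $a_0=j$, and for $n>0$ put
\begin{align*}
a_{-n}&=y_n,& a_n&=(k+2)n\,\partial_{y_n}&&(n\text{ even}),\\
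a_{-n}&=y_n,& a_n&=-kn\,\partial_{y_n}-2n\,\partial_{s_n}
&&(n\text{ odd}),\\
\chi_{-n}&=s_n,& \chi_n&=-2n\,\partial_{y_n}&&(n\text{ odd}).
\end{align*}

\begin{prop}
For all $j,k\in\C$, the formulas \eqref{beta} and \eqref{fact}, together
with $c=k$ and $\rho=-\deg$, define a representation of $\slh$ on $P$.
\end{prop}

\noindent{\it Proof.}\quad
These operators satisfy \eqref{achi} and \eqref{aa}. For odd $n>0$,
\eqref{beta} reads $\beta_n=2n\,\partial_{s_n}$ and
$\beta_{-n}=\frac k2s_n-y_n$. Hence
$[\beta_m,\beta_n]=km\,\delta_{m+n,0}$, $[\beta_m,a(\xi)]=0$ and
$[\beta_m,\chi(\xi)]=2\xi^m$. Section 2.2 used nothing else besides the
grading.\qed

For $k\ne0,-2$ this module is $\F_{j,k}$, up to an additive constant in
$\rho$.

\end{document}
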